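\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\Se}{S_{\mathrm{e}}}
\newcommand{\jap}[1]{\langle{#1}\rangle}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\im}{Im}
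\DeclareMathOperator{\re}{Re}

\title{A short proof of the modified Fermi Golden Rule at threshold for 3D magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Exner, Jensen and Kova\v{r}\'{\i}k describes how a weak magnetic field makes a zero energy bound state of a three-dimensional Schr\"odinger operator metastable. We give a short proof that covers all cases of the theorem at once, with the same error bounds. It rests on an exact formula for one matrix element of the resolvent and on time reversal symmetry. The formula also corrects the coefficient of the cubic term in the resonance width.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $V$ and $A$ be a real scalar and a real vector potential on $\bR^3$, both decaying fast enough, and let
\begin{equation*}
H_0=-\Delta+V,\qquad H_\lambda=(P-\lambda A)^2+V,\qquad P=-i\nabla,
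\end{equation*}
act in $L^2(\bR^3)$. Suppose that $H_0$ has a non-degenerate bound state $\psi_0$ at energy zero and no zero resonance. We are interested in the fate of this state under the evolution generated by $H_\lambda$, when $\lambda$ is small.

The problem was studied by Exner, Jensen and Kova\v{r}\'{\i}k. Under a positivity and a non-degeneracy condition, their main result \cite[Theorem~5.5]{EJK} is the decay law
\begin{equation}\label{decay}
\sup_{t>0}\,\bigl\lvert\ip{\psi_0}{e^{-itH_\lambda}\psi_0}-e^{-it(x_0(\lambda)-i\Gamma(\lambda))}\bigr\rvert\leq C\abs{\lambda}^{2p},
\end{equation}
together with the asymptotics of the position $x_0(\lambda)$ and the width $\Gamma(\lambda)$. The cases are labelled by the first odd power $\nu\geq-1$ in the threshold expansion of the resolvent of $H_0$. One has $p=1/2$ for $\nu=\pm1$ and $p=1$ for $\nu\geq3$.

We will prove \eqref{decay}, with these exponents, for
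\begin{equation}\label{intro-gamma}
x_0(\lambda)=\tb\lambda^2+\cO(\lambda^4),\qquad
\Gamma(\lambda)=\bigl(c_0\,\tb^{3/2}+\abs{\beta_n}\,\tb^{n/2}\bigr)\abs{\lambda}^{n+2},\qquad n=\abs{\nu}.
\end{equation}
The constants $c_0$, $\tb$ and $\beta_n$ are those of \cite{EJK} and are recalled in Section~\ref{sec-res}. The remainder in $x_0(\lambda)$ is one order smaller than in \cite{EJK}, and for $\nu=-1$ our positivity condition is weaker.

For $\nu\geq3$ the width in \eqref{intro-gamma} agrees with \cite{EJK}. For $\nu=\pm1$ the order $\abs\lambda^3$ agrees, but the coefficient printed there has to be corrected: the sign is reversed for $\nu=1$, and two contributions are missing for $\nu=-1$. It is the corrected statement that we prove. Since \eqref{decay} determines the leading term of the width, the correction cannot be avoided, see Appendix~\ref{app-coeff}.

The proof in \cite{EJK} factors $H_\lambda-H_0$ through $L^2(\bR^3;\bC^9)$, as in \cite{JKmag}, and applies the Schur--Livsic--Feshbach--Grushin (SLFG) formula. The outcome is expanded in two small parameters, separately for $\nu=-1$, $\nu=1$ and $\nu\geq3$, and the integrand in Stone's formula is then approximated in two stages. Three observations let us dispense with these steps.
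\begin{enumerate}[(i)]
\item Both singular terms of the resolvent of $H_0$ are multiples of the projection onto $\psi_0$. The SLFG formula removes only the first one. If both are removed, what remains is a regular perturbation problem, and the singular terms are restored by solving one linear equation (Lemma~\ref{lem-exact}).
\item By time reversal the regular problem is even in $\lambda$. One application of the maximum principle then replaces the term-by-term expansions (Lemma~\ref{lem-even}).
\item In the spectral density the denominator is that of a Lorentzian, up to an admissible relative error. Only the numerator has to be expanded, and only to first order (Lemma~\ref{lem-density}).
\end{enumerate}
Beyond textbook analysis we use only the classical threshold expansion for the unperturbed operator $H_0$, which is already needed to state the theorem.

Several ingredients come from earlier work. The comparison of the spectral density with a Lorentzian follows Orth \cite{Or} and, at thresholds, Jensen and Nenciu \cite{JN}, who treated electric perturbations. An oscillatory integral like \eqref{odd} is also used in \cite{JN}. Energies away from the resonance are controlled by Hunziker's device of setting $t=0$ \cite{Hu}. We work directly with boundary values on the real axis, as Breuer and Kova\v{r}\'{\i}k \cite{BK} do for two-dimensional Pauli operators, where the width is also a sum of two terms. Related estimates for nearly Lorentzian densities can be found in \cite{CGH} and \cite[Theorem~2.1]{BCRF}; the latter paper locates the peak by a fixed point, as we do. Finally, Lemma~\ref{lem-exact} is a variant of the Aronszajn--Krein formula for rank one perturbations.

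Sections~\ref{sec-not} and~\ref{sec-res} contain the setting and the facts about $H_0$. The resolvent of $H_\lambda$ is analyzed in Section~\ref{sec-F}, and the decay law, Theorem~\ref{main}, is derived in Section~\ref{sec-main}. The two appendices comment on the statement in \cite{EJK} and are not used in the proof.

%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and assumptions}\label{sec-not}

We write $\jap{\bx}=(1+\abs{\bx}^2)^{1/2}$ for $\bx\in\bR^3$, and $H^{k,s}$ for the weighted Sobolev space with norm $\norm{\jap{\bx}^s(1-\Delta)^{k/2}f}_{L^2}$. The inner product $\ip{\cdot}{\cdot}$ is linear in the second argument. The same symbol denotes the pairing of $H^{k,s}$ with $H^{-k,-s}$.

If $T$ is a bounded operator between $H^{1,-s}$ and $H^{-1,s}$, in either direction, then its adjoint $T^*$ and its transpose $T^\tp f=\overline{T^*\bar f}$ act between the same spaces as $T$. Transposition is linear and reverses the order of products.

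\medskip

\begin{assumption}\label{ass-basic}
\
\begin{enumerate}[(1)]
\item The functions $V\colon\bR^3\to\bR$ and $A\colon\bR^3\to\bR^3$ are measurable, and for some $\delta_1,\delta_2>2$
\begin{equation*}
\abs{V(\bx)}\leq C\jap{\bx}^{-\delta_1},\qquad \abs{A(\bx)}\leq C\jap{\bx}^{-\delta_2}.
\end{equation*}
\item Zero is a simple eigenvalue of $H_0$ and not a resonance. That is, the solutions of $H_0\psi=0$ in $\bigcap_{s>1/2}H^{1,-s}$ are the multiples of one function $\psi_0\in L^2(\bR^3)$. We take $\psi_0$ real and normalized.
\end{enumerate}
\end{assumption}

The operator $H_\lambda$ is defined by its quadratic form on $H^{1,0}$. Thus $H_\lambda=H_0+W_\lambda$ with
\begin{equation*}
W_\lambda=\lambda Y+\lambda^2Z,\qquad Y=-A\cdot P-P\cdot A,\qquad Z=\abs{A}^2.
\end{equation*}
Since $\ip{f}{Yg}=-\ip{Af}{Pg}-\ip{Pf}{Ag}$, the operator $Y$ is bounded from $H^{1,-s}$ to $H^{-1,s}$ for $0\leq s\leq\delta_2/2$, and so is $Z$. Both equal their adjoints. Time reversal symmetry is expressed by $Y^\tp=-Y$ and $Z^\tp=Z$. As $\psi_0$ is real, we have
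\begin{equation}\label{reversal}
W_\lambda^\tp=W_{-\lambda}\quad(\lambda\in\bC),\qquad
\ip{\psi_0}{T\psi_0}=\ip{\psi_0}{T^\tp\psi_0}
\end{equation}
for every bounded $T\colon H^{1,-s}\to H^{-1,s}$. In particular, $\ip{\psi_0}{Y\psi_0}=0$.

%%%%%%%%%%%%%%%%%%%%%%
\section{The unperturbed resolvent}\label{sec-res}

Let $R(z)=(H_0-z)^{-1}$ and $P_0=\ip{\psi_0}{\cdot\,}\psi_0$. For $\im z\geq0$ put $\kappa=-i\sqrt z$, with $\sqrt z$ in the closed first quadrant, so that $z=-\kappa^2$. Let $\cB$ be the space of bounded operators from $H^{-1,s}$ to $H^{1,-s}$.

The following expansion is due to Jensen and Kato \cite[Section~6]{JK}, see also \cite[Section~5 and Appendix~A]{JN}. The continuity up to the positive axis is the limiting absorption principle \cite{Ag}.

\medskip

\begin{prop}\label{prop-JK}
For each integer $N\geq0$ there is a number $s_N>1$ with the following property. Let Assumption~\ref{ass-basic} hold with $\delta_1>2s_N$, and let $s>s_N$. Then for some $r_0>0$ the resolvent extends to a norm continuous $\cB$-valued function on
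$D=\{z\mid \im z\geq0,\ 0<\abs z<r_0\}$, and on this set
\begin{equation}\label{expansion}
R(z)=\Bigl(\frac1{\kappa^2}+\frac{c_0}{\kappa}\Bigr)P_0+S(z),\qquad
S(z)=\sum_{j=0}^N\kappa^jG_j+\cO(\abs\kappa^{N+1})
\end{equation}
in the norm of $\cB$. Here $G_j\in\cB$ and
$c_0=\frac1{12\pi}\bigl\lvert\int_{\bR^3}\bx\,V(\bx)\psi_0(\bx)\,d\bx\bigr\rvert^2$.
\end{prop}

We set $G_{-1}=c_0P_0$. Since $H_0$ commutes with complex conjugation, $S(z)^\tp=S(z)$. For $z<0$ the number $\kappa$ is real and $S(z)^*=S(z)$. Uniqueness of asymptotic expansions gives $G_j^\tp=G_j=G_j^*$. Hence the numbers
\begin{equation*}
b=\ip{\psi_0}{Z\psi_0},\qquad \beta_j=\ip{\psi_0}{YG_jY\psi_0}\quad(j\geq0),\qquad \tb=b-\beta_0
\end{equation*}
are real whenever they are defined.

\medskip

\begin{assumption}\label{ass-nu}
Let $\nu\geq-1$ be odd and $n=\abs\nu$. Put $(p,N)=(\frac12,1)$ if $n=1$, and $(p,N)=(1,n+1)$ if $n\geq3$. We require the following.
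\begin{enumerate}[(1)]
\item $\delta_1,\delta_2>2s_N$.
\item If $\nu=-1$, then $G_{-1}\neq0$. If $\nu\geq1$, then $\beta_\nu\neq0$ and $G_j=0$ for all odd $j$ with $-1\leq j<\nu$.
\item $\tb>0$.
\end{enumerate}
\end{assumption}

From now on both assumptions are in force, and $s$ is fixed with $s_N<s\leq\frac12\min\{\delta_1,\delta_2\}$.

\medskip

\begin{rem}
These conditions cover the setting of \cite[Theorem~5.5]{EJK}.

Condition (1) enters there through \cite[Proposition~4.1]{EJK}, with the value $s_N=N+\frac92$ and with $N$ at least as large as ours (for $\nu\geq3$ it is $N=\nu+5$). The value of $s_N$ is immaterial for our proof, which needs only the conclusion of Proposition~\ref{prop-JK} for one $s\leq\delta_2/2$.

For $\nu\geq1$, conditions (2) and (3) are \cite[Assumptions~4.2 and~4.4]{EJK}. For $\nu=-1$ the first of those assumptions literally asks for $\ip{\psi_0}{YG_{-1}Y\psi_0}\neq0$. This never holds, because $P_0Y\psi_0=0$; the condition actually used in \cite{EJK} is $c_0\neq0$. The second asks for $b-2\beta_0>0$, which implies (3) since $2\tb=b+(b-2\beta_0)$.
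\end{rem}

\medskip

\begin{lem}\label{lem-sign}
We have $-i^{n-1}\beta_n=\abs{\beta_n}$. Equivalently, $\kappa^n\beta_n=i\abs{\beta_n}x^{n/2}$ for $z=x>0$.
\end{lem}

\begin{proof}
The vector $\phi=Y\psi_0\in H^{-1,s}$ satisfies $P_0\phi=0$. For $z=x>0$ the even powers of $\kappa$ are real, and $\kappa^n=-i\cdot i^{n-1}x^{n/2}$. Therefore \eqref{expansion} gives
\begin{equation*}
0\leq\im\ip{\phi}{R(x)\phi}=-i^{n-1}\beta_n\,x^{n/2}+\cO(x^{(n+1)/2}).
\end{equation*}
Divide by $x^{n/2}$ and let $x\downarrow0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{A substitute for the SLFG formula}\label{sec-F}

For real $\lambda$ let $\mu$ be the spectral measure of $H_\lambda$ in the state $\psi_0$. Its Borel transform has positive imaginary part for $\im z>0$, so we can define $F$ by
\begin{equation}\label{F-def}
\frac1{F(z)}=\ip{\psi_0}{(H_\lambda-z)^{-1}\psi_0}=\int_{\bR}\frac{d\mu(x)}{x-z},\qquad \im z>0.
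\end{equation}

We will express $F$ through the bounded part $S(z)$ of the resolvent. The even terms of its expansion are denoted by
\begin{equation*}
\Se(z)=\sum_{0\leq2j\leq N}(-z)^jG_{2j}.
\end{equation*}
Choose $M$ so large that the set $\cM=\{T\in\cB\mid T^\tp=T,\ \norm T\leq M\}$ contains $S(z)$ and $\Se(z)$ for all $z\in D$. Then choose $\lambda_0>0$ such that $M\norm{W_\lambda}\leq\frac12$ for all complex $\lambda$ with $\abs\lambda\leq\lambda_0$, the norm being that of operators from $H^{1,-s}$ to $H^{-1,s}$. For such $\lambda$ and $T\in\cM$ the operator $1+TW_\lambda$ is invertible on $H^{1,-s}$, and the inverse has norm at most $2$. We put
\begin{equation}\label{tau-def}
\tau_\lambda(T)=\ip{\psi_0}{W_\lambda(1+TW_\lambda)^{-1}\psi_0}
=\sum_{k=0}^\infty(-1)^k\ip{\psi_0}{W_\lambda(TW_\lambda)^k\psi_0}.
\end{equation}
Note that $\tau_\lambda(0)=b\lambda^2$, and that $\tau_\lambda(T)$ is real if $\lambda$ is real and $T^*=T$.

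\medskip

\begin{lem}\label{lem-exact}
Let $\lambda\in[-\lambda_0,\lambda_0]$ and $z\in D$ with $\im z>0$. Then
\begin{equation}\label{exact}
F(z)=-z+\frac{\tau}{1+c_0\tau/\kappa},\qquad\text{where }\ \tau=\tau_\lambda(S(z)).
\end{equation}
\end{lem}

\begin{proof}
Let $u=(H_\lambda-z)^{-1}\psi_0\in H^{1,0}$, $m=\ip{\psi_0}{u}$ and $w=\ip{\psi_0}{W_\lambda u}$. In $H^{-1,0}$ we have
\begin{equation*}
(H_0+\kappa^2)u+W_\lambda u=\psi_0 .
\end{equation*}
Pairing this equation with $\psi_0$ gives $\kappa^2m+w=1$. Applying $R(z)$ to it gives $u+R(z)W_\lambda u=\kappa^{-2}\psi_0$. Since $W_\lambda u\in H^{-1,s}$, we may insert \eqref{expansion} and obtain
\begin{equation*}
(1+S(z)W_\lambda)u=\Bigl(\frac{1-w}{\kappa^2}-\frac{c_0w}{\kappa}\Bigr)\psi_0=\Bigl(m-\frac{c_0w}\kappa\Bigr)\psi_0 .
\end{equation*}
Solving for $u$ and substituting in the definition of $w$, we find $w=(m-c_0w/\kappa)\tau$, that is,
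\begin{equation*}
(1+c_0\tau/\kappa)\,w=m\tau .
\end{equation*}
The bracket cannot vanish: as $m\neq0$, that would force $\tau=0$, and then the bracket would equal $1$. Now \eqref{exact} follows from $F=1/m=\kappa^2+w/m$.
\end{proof}

The next lemma contains all the perturbation theory we need.

\medskip

\begin{lem}\label{lem-even}
There is a constant $C$ such that for all $T,T'\in\cM$ and $\abs\lambda\leq\lambda_0$
\begin{equation*}
\bigl\lvert\tau_\lambda(T)-\tau_\lambda(T')+\lambda^2\ip{\psi_0}{Y(T-T')Y\psi_0}\bigr\rvert\leq C\abs\lambda^4\norm{T-T'}.
\end{equation*}
\end{lem}

\begin{proof}
Let $h(\lambda)$ be the expression inside the absolute value. It is holomorphic in a neighborhood of the disc $\abs\lambda\leq\lambda_0$. The transpose of $W_\lambda(TW_\lambda)^k$ is $W_{-\lambda}(TW_{-\lambda})^k$, so \eqref{reversal} and \eqref{tau-def} show that $h$ is even. By the resolvent identity,
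\begin{equation*}
\tau_\lambda(T)-\tau_\lambda(T')=-\ip{\psi_0}{W_\lambda(1+TW_\lambda)^{-1}(T-T')W_\lambda(1+T'W_\lambda)^{-1}\psi_0}.
\end{equation*}
Hence $\abs{h(\lambda)}\leq C\norm{T-T'}$ on the disc, and $h(\lambda)=\cO(\abs\lambda^3)$ at the origin. Being even, $h$ vanishes there at least to fourth order. The claim is the maximum principle for $h(\lambda)/\lambda^4$.
\end{proof}

In the rest of the paper $\lambda\neq0$ is real and sufficiently small, and the constants in $\cO(\cdot)$ are independent of $\lambda$, of the energy, and of time. We introduce
\begin{equation*}
\eta=\abs\lambda^{2p},\qquad J=[\tfrac12\tb\lambda^2,\tfrac32\tb\lambda^2],\qquad
g(\xi)=c_0\tb^2\xi^{-1/2}+\abs{\beta_n}\,\xi^{n/2}\quad(\xi>0).
\end{equation*}
By Assumption~\ref{ass-nu} the function $g$ is strictly positive, and
\begin{equation}\label{powers}
\lambda^2\leq\eta,\qquad \abs\lambda^n\leq\eta,\qquad \abs\lambda^{N+1}=\eta\abs\lambda^n .
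\end{equation}

\medskip

\begin{prop}\label{prop-F}
The function $F$ extends continuously from the upper half-plane to $J$, and for $x\in J$
\begin{equation}\label{F-exp}
F(x)=\sigma(x)-x-i\abs\lambda^{n+2}g(x/\lambda^2)+\cO(\eta\abs\lambda^{n+2}).
\end{equation}
Here $\sigma(x)=\tau_\lambda(\Se(x))$ is real, and there is a point $x_0\in J$ such that
\begin{equation}\label{x0}
x_0=\tb\lambda^2+\cO(\lambda^4),\qquad \sigma(x)=x_0+\cO(\lambda^2\abs{x-x_0}).
\end{equation}
\end{prop}

\begin{proof}
The function $\sigma$ is real because $\Se(x)^*=\Se(x)$. On $J$ we have $\Se(x)=G_0+\cO(\lambda^2)$. Lemma~\ref{lem-even} with $T=\Se(x)$, first for $T'=0$ and then for $T'=\Se(x')$, gives
\begin{equation*}
\sigma(x)=\tb\lambda^2+\cO(\lambda^4),\qquad \sigma(x)-\sigma(x')=\cO(\lambda^2\abs{x-x'}),\qquad x,x'\in J.
\end{equation*}
Thus $\sigma$ maps $J$ continuously into itself. It has a fixed point $x_0$, and this point satisfies \eqref{x0}.

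On $J$ the number $\abs\kappa$ is comparable to $\abs\lambda$. By Assumption~\ref{ass-nu} and \eqref{powers} we therefore have $S(x)-\Se(x)=\kappa^nG_n+\cO(\eta\abs\lambda^n)$. Lemma~\ref{lem-even} with $T=S(x)$ and $T'=\Se(x)$, combined with Lemma~\ref{lem-sign}, yields
\begin{equation}\label{tau-exp}
\tau:=\tau_\lambda(S(x))=\sigma(x)-i\abs{\beta_n}\lambda^2x^{n/2}+\cO(\eta\abs\lambda^{n+2}).
\end{equation}
In particular $\tau=\tb\lambda^2+\cO(\abs\lambda^3)$. The denominator in \eqref{exact} is then $1+\cO(\abs\lambda)$ on $J$, so \eqref{exact} extends $F$ continuously to $J$.

If $c_0=0$, then $F(x)=\tau-x$, and \eqref{F-exp} is just \eqref{tau-exp}. If $c_0\neq0$, then $n=1$ and $\eta\abs\lambda^{n+2}=\lambda^4$. Using $1/\kappa=ix^{-1/2}$ we get
\begin{equation*}
\frac{\tau}{1+c_0\tau/\kappa}=\tau-\frac{c_0\tau^2}{\kappa}+\cO(\lambda^4)=\tau-ic_0\tb^2\lambda^4x^{-1/2}+\cO(\lambda^4),
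\end{equation*}
and \eqref{F-exp} again follows from \eqref{tau-exp}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec-main}

With $x_0$ from Proposition~\ref{prop-F}, define
\begin{equation*}
\Gamma=g(\tb)\abs\lambda^{n+2},\qquad r=\tfrac14\tb\lambda^2,\qquad I=(x_0-r,x_0+r),\qquad
L(y)=\frac1\pi\,\frac{\Gamma}{y^2+\Gamma^2}.
\end{equation*}
This $\Gamma$ is the width announced in \eqref{intro-gamma}. By \eqref{x0} we have $I\subset J$, and by \eqref{powers}
\begin{equation}\label{narrow}
\Gamma/r=\cO(\eta).
\end{equation}

\medskip

\begin{lem}\label{lem-density}
On $I$ the measure $\mu$ is absolutely continuous, with density
\begin{equation*}
\rho(x_0+y)=L(y)\Bigl(1+\theta\,\frac yr+\cO\Bigl(\eta+\frac{y^2}{r^2}\Bigr)\Bigr),\qquad\abs y<r,
\end{equation*}
where $\theta=\tb g'(\tb)/(4g(\tb))$ does not depend on $\lambda$.
\end{lem}

\begin{proof}
For $x=x_0+y$ we have $x/\lambda^2=\tb+\tb y/(4r)+\cO(\lambda^2)$. Taylor's formula for $g$ at $\tb$ turns the imaginary part of \eqref{F-exp} into
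\begin{equation}\label{numerator}
-\im F(x)=\Gamma\Bigl(1+\theta\,\frac yr+\cO\Bigl(\eta+\frac{y^2}{r^2}\Bigr)\Bigr).
\end{equation}
In view of \eqref{narrow} this implies $\im F(x)=-\Gamma+\cO(\eta\Gamma+\eta\abs y)$. From \eqref{F-exp} and \eqref{x0} we also get $\re F(x)=-y+\cO(\eta\Gamma+\eta\abs y)$. Hence
\begin{equation}\label{denominator}
\abs{F(x)}^2=(y^2+\Gamma^2)(1+\cO(\eta)).
\end{equation}
Thus $F$ has no zeros in $I$, and the Borel transform \eqref{F-def} extends continuously to $I$. By the Stieltjes inversion formula, $\mu$ is absolutely continuous on $I$ with density $-\im F/(\pi\abs F^2)$. It remains to insert \eqref{numerator} and \eqref{denominator}.
\end{proof}

\medskip

\begin{thm}\label{main}
Let Assumptions~\ref{ass-basic} and~\ref{ass-nu} hold, so that $p=1/2$ for $\nu=\pm1$ and $p=1$ for $\nu\geq3$. There is a constant $C$ such that for every real $\lambda$ close enough to zero
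\begin{equation*}
\sup_{t\geq0}\,\bigl\lvert\ip{\psi_0}{e^{-itH_\lambda}\psi_0}-e^{-it(x_0(\lambda)-i\Gamma(\lambda))}\bigr\rvert\leq C\abs\lambda^{2p}.
\end{equation*}
Here $x_0(\lambda)=\tb\lambda^2+\cO(\lambda^4)$ is real, and
\begin{equation}\label{gamma}
\Gamma(\lambda)=
\begin{cases}
\bigl(c_0\,\tb^{3/2}-\tb^{1/2}\beta_1\bigr)\abs\lambda^3, & \nu=-1,\\[5pt]
-i^{\nu-1}\,\tb^{\nu/2}\beta_\nu\,\abs\lambda^{\nu+2}, & \nu\geq1,
\end{cases}
\end{equation}
is positive for $\lambda\neq0$.
\end{thm}

\begin{proof}
The case $\lambda=0$ is trivial. For $\lambda\neq0$ take $x_0$ and $\Gamma$ as above. Then $\Gamma>0$, and \eqref{gamma} holds by Lemma~\ref{lem-sign}.

We compute the Fourier transform of the density in Lemma~\ref{lem-density}. For $t\geq0$ the Lorentzian satisfies $\int_{\bR}e^{-ity}L(y)\,dy=e^{-\Gamma t}$. Since $L(y)\leq\Gamma/(\pi y^2)$, we have
\begin{equation*}
\int_{\abs y\geq r}L(y)\,dy\leq\frac\Gamma r,\qquad \int_{-r}^r\frac{y^2}{r^2}\,L(y)\,dy\leq\frac\Gamma r .
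\end{equation*}
For the term linear in $y$ we have
\begin{equation}\label{odd}
\biggl\lvert\int_{-r}^re^{-ity}\,\frac yr\,L(y)\,dy\biggr\rvert
=\frac{2\Gamma}{\pi r}\,\biggl\lvert\int_0^r\frac{y^2}{y^2+\Gamma^2}\,\frac{\sin ty}{y}\,dy\biggr\rvert\leq\frac{2\Gamma}r .
\end{equation}
The last step is the second mean value theorem: the factor $y^2/(y^2+\Gamma^2)$ is increasing with values in $[0,1]$, and the integral of $\sin(ty)/y$ over any interval in $[0,\infty)$ has modulus at most $\pi$. Together with Lemma~\ref{lem-density} and \eqref{narrow} these bounds give, uniformly in $t\geq0$,
\begin{equation}\label{local}
\int_Ie^{-itx}\,d\mu(x)=e^{-it(x_0-i\Gamma)}+\cO(\eta).
\end{equation}
Following \cite{Hu}, we set $t=0$ in \eqref{local}. As $\mu$ is a probability measure, this gives $\mu(\bR\setminus I)=\cO(\eta)$. Hence \eqref{local} remains valid with $I$ replaced by $\bR$, and its left-hand side is then $\ip{\psi_0}{e^{-itH_\lambda}\psi_0}$.
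\end{proof}

For the comparison with \cite{EJK} we record that the leading term of the width is unique. This is an elementary case of \cite[Proposition~1.1]{JN2}, cf.\ also \cite[Corollary~5.7]{EJK}.

\medskip

\begin{cor}\label{cor-unique}
In the setting of Theorem~\ref{main}, suppose that \eqref{decay} also holds for another pair of real functions $\widehat x_0(\lambda)$, $\widehat\Gamma(\lambda)$. Then $\widehat\Gamma(\lambda)/\Gamma(\lambda)\to1$ as $\lambda\to0$.
\end{cor}

\begin{proof}
Comparing the moduli of the two exponentials at $t=1/\Gamma(\lambda)$, we get $e^{-\widehat\Gamma(\lambda)/\Gamma(\lambda)}\to e^{-1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendices}
\appendix

\section{Comments on the coefficient in \eqref{gamma}}\label{app-coeff}

For $\nu\geq3$ the coefficient in \eqref{gamma} is the one in \cite[Theorem~5.5]{EJK}. For $\nu=1$ the coefficient printed there is $\tb^{1/2}\beta_1$, which is negative by Lemma~\ref{lem-sign}. The correct value $-\tb^{1/2}\beta_1$ is what the formula for $\nu\geq3$ gives at $\nu=1$.

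For $\nu=-1$ the printed coefficient is $\tb^{-1/2}c_0b(b-2\beta_0)$. Since $b(b-2\beta_0)=\tb^2-\beta_0^2$, the coefficient in \eqref{gamma} exceeds it by
\begin{equation*}
\tb^{-1/2}c_0\beta_0^2+\tb^{1/2}\abs{\beta_1}.
\end{equation*}
The two summands come from the contributions
\begin{equation*}
-\lambda^4\kappa^{-1}\ip{\psi_0}{YG_0YG_{-1}YG_0Y\psi_0}=-\lambda^4\kappa^{-1}c_0\beta_0^2
\qquad\text{and}\qquad-\lambda^2\kappa\beta_1
\end{equation*}
to $F$. Both are of order $\abs\lambda^3$ on $J$, and both are absent from \cite[Lemma~4.5]{EJK}. By Corollary~\ref{cor-unique}, the printed coefficient is correct if and only if $\beta_0=\beta_1=0$.

The hypotheses do not force $\beta_0=0$. To see this, suppose that $c_0>0$ and $b-2\beta_0>0$ for some $A$. Replace $A$ by $A+a\nabla\chi$, where $a\in\bR$ and $\chi\in C_0^\infty(\bR^3)$ is real with $\psi_0\nabla\chi\neq0$. Then $b$ and $\beta_0$ become polynomials in $a$, with $b$ of degree exactly two, and the hypotheses persist for small $a$.

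The replacement conjugates $H_\lambda$ by $e^{i\lambda a\chi}$. It therefore changes $\ip{\psi_0}{e^{-itH_\lambda}\psi_0}$ by $\cO(\abs\lambda)$, uniformly in $t$. By Theorem~\ref{main} this amplitude, taken at $t=\lambda^{-2}$, tends to $e^{-i\tb}$ as $\lambda\to0$. Hence $\tb$ does not depend on $a$. It follows that $\beta_0=b-\tb$ is a non-constant polynomial, so $\beta_0\neq0$ for all small $a\neq0$.

\section{Comments on the cases $\nu\geq3$}

We have treated $\nu\geq3$ because these cases belong to the statement in \cite{EJK}, where they are motivated by other choices of $H_0$. Our proof uses $H_0$ only through \eqref{expansion} and time reversal symmetry. For $H_0=-\Delta+V$ on $\bR^3$ itself, only $\nu=\pm1$ can occur.

Indeed, take $f\in C_0^\infty(\bR^3)$ with $\int f=1$, and put $v_z=(-\Delta-z)^{-1}f$ and $f_z=f+Vv_z$. Then $R(z)f_z=v_z$, and since $V$ is real,
\begin{equation*}
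\im\ip{f_z}{R(z)f_z}=\im\ip{f}{v_z}.
\end{equation*}
The kernel of the free resolvent gives $\abs{v_z(\bx)}\leq C\jap{\bx}^{-1}$ on $D$. Thus $f_z$ is bounded and continuous on $D$ with values in $H^{0,s}$, and the identity extends to $z=x>0$. Its right-hand side is then $\sqrt x/(4\pi)+\cO(x^{3/2})$. If $G_{-1}$ and $G_1$ both vanished, the left-hand side would be $\cO(x)$ by \eqref{expansion}, a contradiction.

%%%%%%%%%%%%%%%%%%%%%%
\end{document}
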